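\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\g}{\mathbf g}
\newcommand{\ms}{\mathbf m^{*}}
\newcommand{\gam}{\boldsymbol\gamma}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{Price Changes and the Distortion of Relative Prices:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the central theorem of \citet{veetil}: when money enters a production network unevenly, relative-price distortion cannot be recovered from the size of price change. The proof rests on a union bound and on one exact identity for the steady state. It uses no variance decomposition, renewal calculation, or moments of the degree distribution. It covers the degree representation in which the theorem was stated, and also steady states of the exact network at every positive rate of inflation. The same identity yields the companion theorem on flexible prices.
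\end{abstract}

\section{Introduction}

A distortion of relative prices is hard to observe, because the undistorted prices are unknown. Price changes are easy to observe, and in standard sticky-price models they are large when prices have drifted far from their targets. For this reason \citet{nakamura} use their size to gauge the cost of inflation.

\citet{veetil}, which we call `the source', shows that this inference can fail in a production network. Its Theorem~1 says that uneven injection of money distorts relative prices even when they are flexible. Its Theorem~2, the central result, lets firms reset their prices ever more often. The size of price change then approaches a number fixed by inflation alone, while the distortion approaches a positive number that depends on the injection and on the network.

We prove both theorems from two observations. First, a sticky-price economy in which every firm has just reset \emph{is} the flexible-price economy. When resets are frequent this event has probability close to one, and on the remaining event every statistic is bounded. So we never need to compute what stickiness adds to the distortion.

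Second, the steady-state equation can be rearranged to express the displacement of money balances as a product of three factors: one for inflation, one for the network, and one for the unevenness of the injection. This identity shows when the distortion is positive. It also shows that the distortion fades as injection becomes proportional or as mixing becomes immediate. A positive quantity that can be driven to zero is not constant, and the theorem needs no finer comparative statics than that.

\subsection{Related literature}

The model, the measures, and the two theorems are due to \citet{veetil}, who builds on \citet{gualdi} and \citet{mandel}. The sequel \citet{veetilb} turns from prices to output. We know of no proof of the two theorems other than the source's.

That proof of Theorem~2 splits each measure of distortion into four variance and covariance terms. It bounds second moments of price ages through a survival function and controls the covariances by Cauchy--Schwarz. For entropy the splitting holds only to second order. To compare economies, it then invokes Theorem~1 and the comparative statics of the leading coefficients under a Pareto degree law. Theorem~1 in turn uses the implicit function theorem and a convergence result credited there to Bhattathiripad (2026), which we have not seen. We use none of these steps, and our proof of Theorem~2 does not use Theorem~1.

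We keep two elementary steps of the source and derive them again: the formula for a posted price in terms of its age, and the Taylor expansion in Theorem~1. Our other tools are classical. The first observation is the coupling inequality \citep{levin}. The second is a perturbation identity of the kind \citet{schweitzer} introduced for Markov chains. The source has its linearization at zero inflation and a related resolvent formula. Where the source uses stochastic dominance to find a sign, we use Chebyshev's covariance argument \citep{hardy}.

\subsection{Organization of the paper}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:frame} states the identity and defines the degree representation. Sections~\ref{sec:flex} and~\ref{sec:sticky} state the two theorems, numbered as in the source. Section~\ref{sec:end} concludes. The proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

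We now recall the parts of the model that the theorems use: the flow of money, and the prices that it determines.

\subsection{The network and the injection of money}

There are $n\ge2$ firms. Firm $j$ pays the share $a_{ij}\ge0$ of its spending to firm $i$, so each column of $\A=(a_{ij})$ sums to one. Let $\Delta\subset\mathbb R^n$ be the set of probability vectors, and $Z$ the space of vectors whose entries sum to zero.

\begin{assumption}[Primitivity]\label{as:prim}
Some power of $\A$ has only positive entries.
\end{assumption}

\noindent By the Perron--Frobenius theorem, exactly one $\ms\in\Delta$ satisfies $\A\ms=\ms$, its entries are positive, and $\A^k\to0$ geometrically on $Z$.

The money stock at date $t$ is $(1+\pi)^t$, where $\pi>0$ is the rate of inflation. Given an injection exponent $\theta\in(0,1)$, the firms' shares $\x_t\in\Delta$ of this stock follow
\[
\x_{t+1}=F(\x_t):=\frac{\A\bigl(\x_t+\pi\gam(\x_t)\bigr)}{1+\pi},
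\qquad
\gamma_i(\y):=\frac{y_i^{\theta}}{\sum_j y_j^{\theta}}.
\]
Put $\gam_0:=\gam(\ms)$. A `steady state' is a fixed point $\x\in\Delta$ of $F$, written $\widehat{\mathbf m}_{\mathrm{ub}}$ in the source. One exists by Brouwer's theorem, since $F$ maps $\Delta$ continuously into itself. Repeated substitution in $\x=F(\x)$ gives
\begin{equation}\label{eq:series}
\x=\pi\sum_{k\ge1}(1+\pi)^{-k}\A^k\gam(\x),
\end{equation}
so $\x$ is positive by Assumption~\ref{as:prim}.

The source keeps $\pi$ below a threshold that guarantees convergence to a steady state. For completeness we prove that there is such a threshold.

\begin{proposition}[Convergence at low inflation]\label{prop:conv}
There is $\pi_0>0$, depending only on $\A$, such that for all $\pi<\pi_0$ and $\theta\in(0,1)$ the steady state is unique and every path converges to it.
\end{proposition}

\noindent\textit{Proof in Appendix~\ref{app:conv}.}

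\medskip
The proposition serves only to identify the steady state with the long run. At larger $\pi$ our statements apply to any steady state, whether or not it attracts.

\subsection{Market-clearing prices}

Let $\mathbf p^*$ be the equilibrium prices without injection. We use only that they are positive.

\begin{assumption}[Nominal-demand projection]\label{as:proj}
Quantities are held at their equilibrium levels, so the market-clearing price of firm $i$ is $p_i^{(t)}=(1+\pi)^t p_i^*\,x_{i,t}/m_i^*$.
\end{assumption}

\noindent In a steady state, therefore,
\begin{equation}\label{eq:g}
p_i^{(t)}=(1+\pi)^t p_i^*e^{g_i},
\qquad g_i:=\log(x_i/m_i^*).
\end{equation}
The vector $\g$ collects the `log displacements' on the exact network.

\section{The Analytical Framework}\label{sec:frame}

We now describe the log displacements, first exactly and then in the source's approximation.

\subsection{An exact master equation}

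Define the linear map $\G:=\sum_{k\ge1}\A^k$ on $Z$. It adds up what remains of a redistribution of money after each round of trade.

\begin{lemma}[The displacement of balances is a product of three factors]\label{lem:master}
Every steady state satisfies
\begin{equation}\label{eq:master}
\x-\ms=\frac{\pi}{1+\pi}\,\G\bigl(\gam(\x)-\x\bigr).
\end{equation}
In particular, $\x=\ms+O(\pi)$ and $\gam(\x)=\gam_0+O(\pi)$ as $\pi\to0$.
\end{lemma}

\noindent\textit{Proof in Appendix~\ref{app:lemmas}.}

\medskip
The source's condition for a distortion on the exact network is
\begin{equation}\label{eq:nondeg}
\A(\gam_0-\ms)\ne\mathbf 0.
\end{equation}
Since $(\mathbf I-\A)\G=\A$ on $Z$, it implies $\G(\gam_0-\ms)\ne\mathbf 0$.

\subsection{The degree representation}

The source's `two-eigenmode degree representation' describes propagation by degrees $d_i\ge1$, a second eigenvalue $\lambda_2\in(0,1)$, an assortativity exponent $\nu\in(-1,0)$, and an amplitude $\kappa>0$. It has $m_i^*=c_md_i$, where $c_m:=1/\sum_jd_j$. These facts are all that we need from the source's assumptions on the spectrum and the degrees. Define
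\[
\delta_i:=d_i^{\nu^2}-\frac1n\sum_jd_j^{\nu^2},
\qquad
\widehat\delta_i:=\frac{\delta_i}{d_i},
\qquad
\mathcal C_i:=\frac{\kappa}{c_m}\widehat\delta_i,
\qquad
\xi(\y):=\sum_i(y_i-m_i^*)\,d_i^{\nu}.
\]
Because $0<d_i^\nu\le1$, we have $|\xi|\le1$ on $\Delta$. The `Cantillon exposure' $\boldsymbol{\mathcal C}$ is zero if all degrees are equal, and takes both signs otherwise. Whenever we use the representation we assume that the degrees are not all equal. This is the source's hypothesis that $\boldsymbol{\mathcal C}$ is not constant.

The representation consists in replacing $\A^k\y$, for $\y\in\Delta$ and $k\ge1$, by $\ms+\lambda_2^k\,\kappa\,\xi(\y)\,\boldsymbol\delta$. Making this replacement in~\eqref{eq:series} and summing the two geometric series gives the represented log displacements
\begin{equation}\label{eq:rep}
g_i=\log(1+\sigma\,\mathcal C_i),
\qquad
\sigma:=\frac{\pi\lambda_2}{1+\pi-\lambda_2}\,\xi_{\mathrm{ub}},
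\qquad
\xi_{\mathrm{ub}}:=\xi\bigl(\gam(\x)\bigr).
\end{equation}
The source writes $\pi\mathcal X_\infty$ for $\sigma$. A statement `in the representation' is one about the prices~\eqref{eq:g} with this $\g$. It presupposes that these prices are positive, $1+\sigma\mathcal C_i>0$, as they are for small $\pi$. We make no claim about the accuracy of the representation.

\begin{lemma}[The misalignment is positive]\label{lem:sign}
The number $\xi_0:=\xi(\gam_0)$ is positive, and $\xi_{\mathrm{ub}}=\xi_0+O(\pi)$ as $\pi\to0$.
\end{lemma}

\noindent\textit{Proof in Appendix~\ref{app:lemmas}.}

\section{Inflation under Flexible Prices}\label{sec:flex}

We now measure the distortion when every firm posts its market-clearing price.

\subsection{The two measures of distortion}

Write $r_i^*:=p_i^*/\sum_jp_j^*$ for the equilibrium price shares, and $\Var_{\mathbf w}$ for the variance across firms under weights $\mathbf w\in\Delta$.

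\begin{definition}[Relative price gap and relative-price entropy]
Log displacements $\mathbf z\in\mathbb R^n$ give the price shares $r_i:=r_i^*e^{z_i}/\sum_jr_j^*e^{z_j}$. Their gap and their entropy are
\[
\omega(\mathbf z):=\Var_{\ms}(\mathbf z)^{1/2},
\qquad
\psi(\mathbf z):=\sum_ir_i\log\frac{r_i}{r_i^*}.
\]
\end{definition}

\noindent Both measures are positive unless $\mathbf z$ is constant. For $\psi$ this is Gibbs' inequality: relative entropy is nonnegative, and is zero only when the two distributions agree. Since $r_i/r_i^*\le e^{2\|\mathbf z\|_\infty}$, we also have, whatever the weights,
\begin{equation}\label{eq:bound}
0\le\omega(\mathbf z)\le2\|\mathbf z\|_\infty,
\qquad
0\le\psi(\mathbf z)\le2\|\mathbf z\|_\infty.
\end{equation}
The steady-state values under flexible prices are $\omega^{\mathrm{flex}}:=\omega(\g)$ and $\psi^{\mathrm{flex}}:=\psi(\g)$. By continuity they are also the long-run averages along any path that converges to the steady state.

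\subsection{The distortion at low inflation}

\begin{theorem}[Uneven injection distorts flexible prices]\label{thm:flex}
Let Assumptions~\ref{as:prim} and~\ref{as:proj} and condition~\eqref{eq:nondeg} hold. On the exact network the balance response $\boldsymbol\mu:=\lim_{\pi\to0}\g/\pi$ exists, and
\[
\omega^{\mathrm{flex}}=\pi\digamma_\omega+O(\pi^2),
\qquad
\psi^{\mathrm{flex}}=\pi^2\digamma_\psi+O(\pi^3),
\]
where $\digamma_\omega=\Var_{\ms}(\boldsymbol\mu)^{1/2}>0$ and $\digamma_\psi=\frac12\Var_{\mathbf r^*}(\boldsymbol\mu)>0$. In the representation the same expansions hold with the positive coefficients\footnote{The source writes $\xi_{\mathrm{ub}}$ in these coefficients, with the stated convention that there it means the leading term $\xi_0$.}
\[
\digamma_\omega=\frac{\kappa}{c_m}\,\frac{\xi_0\lambda_2}{1-\lambda_2}\Var_{\ms}(\widehat{\boldsymbol\delta})^{1/2},
\qquad
\digamma_\psi=\frac12\Bigl(\frac{\xi_0\lambda_2}{1-\lambda_2}\Bigr)^2\Var_{\mathbf r^*}(\boldsymbol{\mathcal C}).
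\]
\end{theorem}

\noindent\textit{Proof in Appendix~\ref{app:flex}.}

\section{Inflation under Sticky Prices}\label{sec:sticky}

We now let firms keep old prices, and state the main theorem. Put $L:=\log(1+\pi)$.

\subsection{Price resets}

A firm that resets posts its current market-clearing price. Let $u_i^{(t)}$ be the age of firm $i$'s price after its decision at date $t$, so that $u_i^{(t)}=0$ means a reset. The posted price is $\bar p_i^{(t)}=p_i^{(t-u_i^{(t)})}$.

\begin{assumption}[Reset rule]\label{as:reset}
A price that has reached the finite age cap $\bar u$ is reset at the next date. Any other price is reset with probability $\eta\bigl(\log(p_i^{(t)}/\bar p_i^{(t-1)})\bigr)$, where $\eta$ is continuous and positive on $(0,\infty)$. Given the past, the draws are independent across firms.
\end{assumption}

\noindent The source's hazards are continuous and nondecreasing, with $\eta(s)\sim cs^\beta$ at zero for some $c>0$, so they all qualify.

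Consider a steady state, exact or represented. By~\eqref{eq:g}, posted prices have log displacements $\g-L\mathbf u^{(t)}$, and the argument of $\eta$ is $(u_i^{(t-1)}+1)L$. Thus $\mathbf u^{(t)}$ is a Markov chain on $\{0,\dots,\bar u\}^n$ whose transitions involve neither $\A$ nor $\theta$. From every state it moves to $\mathbf 0$ with positive probability. By the ergodic theorem for finite chains, it has a unique stationary law, and time averages converge almost surely to expectations under that law. All probabilities below refer to the stationary chain. The long-run distortions at posted prices are then\footnote{The averages are the same if the economy only converges to the steady state. The posted displacements then differ from $\g-L\mathbf u^{(t)}$ by $o(1)$, and the transition matrices of the ages converge to their steady-state value $\mathbf H$. By the strong law for bounded martingale differences, almost surely every limit point of the empirical distribution of ages is $\mathbf H$-invariant, and so is the stationary law.}
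\[
\omega^{\mathrm{stick}}=\E\,\omega\bigl(\g-L\mathbf u^{(t)}\bigr),
\qquad
\psi^{\mathrm{stick}}=\E\,\psi\bigl(\g-L\mathbf u^{(t)}\bigr).
\]

\subsection{What the size of price change reveals}

\begin{definition}[Size of price change]
Fix positive weights for the firms, such as the source's $d_i^\zeta$. If some firm resets at date $T$, let $\phi_T$ be the weighted mean of $|\log(\bar p_i^{(T)}/\bar p_i^{(T-1)})|$ over the firms that do.
\end{definition}

To vary the network in the representation we follow the source, and move $\lambda_2$ as a parameter while the degrees, $\nu$, and $\kappa$ stay fixed. To vary the exact network we use
\[
\A_\tau:=\tau\A+(1-\tau)\,\ms\mathbf 1^\top,\qquad 0<\tau\le1.
\]
This matrix is column-stochastic and primitive, fixes $\ms$, and equals $\tau\A$ on $Z$.

\begin{theorem}[Frequent resets equalize price changes but not distortions]\label{thm:main}
Let Assumptions~\ref{as:prim} and~\ref{as:proj} hold. Fix $\pi>0$, $\theta\in(0,1)$, and a steady state, on the exact network or in the representation.
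\begin{enumerate}[label=(\roman*)]
\item Take any sequence of rules that satisfy Assumption~\ref{as:reset} with a common cap, such that $\Pr(u_i^{(t)}=0)\to1$ for every $i$. Along it,
\[
\Pr\bigl(\phi_T=\log(1+\pi)\bigr)\to1,
\qquad
\omega^{\mathrm{stick}}\to\omega^{\mathrm{flex}},
\qquad
\psi^{\mathrm{stick}}\to\psi^{\mathrm{flex}}.
\]
\item On the exact network, $\omega^{\mathrm{flex}}$ and $\psi^{\mathrm{flex}}$ are positive if~\eqref{eq:nondeg} holds. In the representation they are positive exactly when $\xi_{\mathrm{ub}}\ne0$, which is the case for all $\pi$ below a threshold depending on the network and on $\theta$.
\item With $\pi$ fixed, $\omega^{\mathrm{flex}}$ and $\psi^{\mathrm{flex}}$ tend to zero as $\theta\to1$. They also tend to zero as $\lambda_2\to0$ in the representation, and as $\tau\to0$ on the exact networks $\A_\tau$.
\end{enumerate}
Hence, under the conditions in (ii), both limiting distortions vary with the injection and with the network, while the limiting size of price change does not.
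\end{theorem}

\noindent\textit{Proof in Appendix~\ref{app:main}.}

\medskip
The source's Theorem~2 is the represented case. Its further hypothesis, that the mean completed price spell tends to one, is not needed. Nor is any of its range of inflation lost in~(ii). The source keeps $\pi$ below a threshold throughout, and its proof takes $\xi_{\mathrm{ub}}>0$ from a lemma stated for sufficiently small $\pi$. If $\xi_{\mathrm{ub}}$ in~\eqref{eq:rep} is instead read as its leading term $\xi_0$, our proof applies without the threshold in~(ii).

\section{Conclusion}\label{sec:end}

In a steady state, each firm's displacement $g_i$ is a constant that cancels from its price changes and remains in its relative price. The theorem therefore comes down to showing that $\g$ is not the same for all firms, and that the resulting distortion is not the same in all economies. Equation~\eqref{eq:master} settles both points without a spectral approximation. The source's finer tools are still needed for its results on the transition and on the amount of distortion that stickiness adds, which we have not addressed.

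\appendix
\section{Mathematical Appendix}\label{app}

We now prove the two lemmas, then the two theorems, and last the convergence result, on which the other proofs do not depend.

\subsection{Proofs of Lemmas~\ref{lem:master} and~\ref{lem:sign}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:master}]
Subtract $(1+\pi)\A\x$ from both sides of $(1+\pi)\x=\A\x+\pi\A\gam(\x)$, and use $\A\ms=\ms$:
\[
(1+\pi)(\mathbf I-\A)(\x-\ms)=\pi\A\bigl(\gam(\x)-\x\bigr).
\]
Both $\x-\ms$ and $\gam(\x)-\x$ lie in $Z$, where $(\mathbf I-\A)^{-1}\A=\G$. This proves~\eqref{eq:master}. Its right side is $O(\pi)$ because $\Delta$ is bounded. Finally, $\gam$ is smooth near the positive vector $\ms$, so $\gam(\x)=\gam_0+O(\pi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Put $h_i:=\gamma_{0,i}/m_i^*$, a positive multiple of $d_i^{\theta-1}$. Since $\sum_im_i^*h_i=1$,
\[
\xi_0=\frac12\sum_{i,j}m_i^*m_j^*\,(h_i-h_j)(d_i^\nu-d_j^\nu).
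\]
Both $h_i$ and $d_i^\nu$ strictly decrease with $d_i$. So the terms with $d_i\ne d_j$ are positive and the others vanish, which gives $\xi_0>0$. The second claim follows from Lemma~\ref{lem:master}, since $\xi$ is affine.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flex}}\label{app:flex}

We read the first-order displacement off~\eqref{eq:master} or~\eqref{eq:rep}, and expand the two measures once for both cases.

\begin{proof}
In both cases $\g=\pi\mathbf v+O(\pi^2)$ with $\mathbf v$ not constant. On the exact network, inserting the estimates of Lemma~\ref{lem:master} into~\eqref{eq:master} gives $\x-\ms=\pi\G(\gam_0-\ms)+O(\pi^2)$. Hence $v_i=\mu_i=[\G(\gam_0-\ms)]_i/m_i^*$. This vector is nonzero by~\eqref{eq:nondeg} and has mean zero under $\ms$, so it is not constant. In the representation, \eqref{eq:rep} and Lemma~\ref{lem:sign} give $\mathbf v=\xi_0\lambda_2(1-\lambda_2)^{-1}\boldsymbol{\mathcal C}$, a positive multiple of $\boldsymbol{\mathcal C}$.

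Since $\omega$ is a seminorm, $\omega(\g)=\pi\omega(\mathbf v)+O(\pi^2)$. For the entropy, write $r_i=r_i^*(1+y_i)$. Then $\sum_ir_i^*y_i=0$ and $y_i=\pi(v_i-\sum_jr_j^*v_j)+O(\pi^2)$, so
\[
\psi(\g)=\sum_ir_i^*(1+y_i)\log(1+y_i)
=\frac12\sum_ir_i^*y_i^2+O(\pi^3)
=\frac{\pi^2}{2}\Var_{\mathbf r^*}(\mathbf v)+O(\pi^3).
\]
The two choices of $\mathbf v$ give the stated coefficients. They are positive because $\mathbf v$ is not constant and all weights are positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The limits come from the event that all firms reset. Their positivity and their variation come from~\eqref{eq:master} and~\eqref{eq:rep}.

\begin{proof}
(i) Put $\varepsilon:=\sum_i\Pr(u_i^{(t)}\ne0)$, which tends to zero. By the union bound, $\Pr(\mathbf u^{(t)}\ne\mathbf 0)\le\varepsilon$ at each date. If all firms reset at both $T-1$ and $T$, every log price rises by exactly $L$. Therefore
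\[
\Pr(\phi_T=L)\ge1-2\varepsilon.
\]
The posted displacements $\g-L\mathbf u^{(t)}$ equal $\g$ outside an event of probability at most $\varepsilon$, and their supremum norm never exceeds $\|\g\|_\infty+\bar uL$. By~\eqref{eq:bound},
\[
\max\bigl\{|\omega^{\mathrm{stick}}-\omega^{\mathrm{flex}}|,\ |\psi^{\mathrm{stick}}-\psi^{\mathrm{flex}}|\bigr\}
\le2\bigl(\|\g\|_\infty+\bar uL\bigr)\varepsilon\longrightarrow0.
\]
Since $\phi_T\le(\bar u+1)L$ whenever it is defined, its mean given a reset also tends to $L$.

(ii) Both measures are positive unless $\g$ is constant. On the exact network a constant $\g$ forces $\x=\ms$, because both vectors sum to one. Then~\eqref{eq:master} gives $\G(\gam_0-\ms)=\mathbf 0$, contrary to~\eqref{eq:nondeg}. In the representation $\boldsymbol{\mathcal C}$ is not constant, so by~\eqref{eq:rep} $\g$ is constant exactly when $\xi_{\mathrm{ub}}=0$. Lemma~\ref{lem:sign} excludes this for small $\pi$.

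(iii) By~\eqref{eq:bound} it suffices to show that $\g\to\mathbf 0$, however $\mathbf p^*$ may change along the way.

Let $\theta\to1$. The vector $\gam(\y)-\y$ is continuous in $(\y,\theta)$ on the compact set $\Delta\times[\frac12,1]$ and vanishes at $\theta=1$, so it tends to zero uniformly in $\y$. By~\eqref{eq:master}, $\x\to\ms$, which settles the exact case. It follows that $\gam(\x)\to\ms$, so $\xi_{\mathrm{ub}}\to0$, which settles the represented case.

Now vary the network. In the representation $|\xi_{\mathrm{ub}}|\le1$, so $|\sigma|\le\lambda_2\to0$. On the exact network $\A_\tau$, the map $\G$ becomes $\sum_{k\ge1}\tau^k\A^k$, which tends to zero on $Z$. So~\eqref{eq:master} again gives $\x\to\ms$.

Thus, starting from an economy with positive distortions, either change leads to an economy in which both are strictly smaller. The age chain is the same in the two economies, so (i) applies to both, with the same limit $\log(1+\pi)$ for $\phi_T$.
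\end{proof}

\noindent\textbf{Remark.} In the representation a small change of network is already enough, because both measures strictly increase with $\sigma>0$ when $\boldsymbol{\mathcal C}$ and the weights are fixed. Indeed $\omega(\g)^2=\frac12\sum_{i,j}m_i^*m_j^*(g_i-g_j)^2$, and $|g_i-g_j|$ strictly increases with $\sigma$ whenever $\mathcal C_i\ne\mathcal C_j$. With $\bar{\mathcal C}:=\sum_jr_j^*\mathcal C_j$, the price shares are $r_i=r_i^*\bigl(1+s(\mathcal C_i-\bar{\mathcal C})\bigr)$, where $s=\sigma/(1+\sigma\bar{\mathcal C})$ increases with $\sigma$. The entropy is strictly convex in $s$ and is smallest at $s=0$.

\subsection{Proof of Proposition~\ref{prop:conv}}\label{app:conv}

Trade draws every path into a small ball around $\ms$, and on that ball $F$ is a contraction.

\begin{proof}
Give $Z$ the norm $\|\mathbf v\|:=\sum_{k\ge0}\|\A^k\mathbf v\|_1$. By the equivalence of norms, $\|\A\mathbf v\|=\|\mathbf v\|-\|\mathbf v\|_1\le\rho\|\mathbf v\|$ for some $\rho<1$. Let $D$ be the diameter of $\Delta$ in this norm. Choose $b>0$ so that $B:=\{\y\in\Delta:\|\y-\ms\|\le b\}$ contains only positive vectors. As $\gam$ is smooth in $(\y,\theta)$ on the compact convex set $B\times[0,1]$, it has a Lipschitz constant $K>0$ on $B$ that does not depend on $\theta$. The definition of $F$ gives
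\begin{align*}
\|F(\y)-\ms\|&\le\rho\|\y-\ms\|+\pi D &&(\y\in\Delta),\\
\|F(\y)-F(\y')\|&\le(\rho+\pi K)\|\y-\y'\| &&(\y,\y'\in B).
\end{align*}
Let $\pi<\pi_0:=(1-\rho)\min\{b/D,\,1/K\}$. By the first inequality, $F(B)\subset B$ and $\limsup_t\|\x_t-\ms\|\le\pi D/(1-\rho)<b$, so every path enters $B$. By the second, $F$ is a contraction of $B$. Banach's theorem gives a unique fixed point, to which every path converges.
\end{proof}

\noindent The same constants work for every $\A_\tau$, since $\A_\tau=\tau\A$ on $Z$. So when $\pi<\pi_0$, all the exact economies compared in Theorem~\ref{thm:main} converge to their steady states.

\end{document}
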